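# The canonical uniform interpretations at all finite types: extensionality, choice and bar recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Oliva proved their canonical functional interpretations sound for $\mathrm{HA}^\omega$, and showed that one of them also interprets continuity and extensionality at type 2. We extend its soundness theorem, with the same witnessing terms, to extensionality, continuity, Markov's principle, quantifier-free choice and dependent choice at all finite types. We show that this interpretation expresses exactly truth in the Kleene–Kreisel functionals. For both canonical interpretations we determine the arithmetical types at which choice is interpretable, identify the hereditary models, and prove that the associated models of $\mathsf T$ satisfy bar recursion.

## 1. Introduction

### Previous results

Ferreira and Oliva [FO] prove their Main Soundness Theorem for $\mathrm{HA}^\omega$ under two canonical interpretations: the precise one, $\mathcal I^{cp}$, and the bounding one, $\mathcal I^{cb}$. They show that $\mathcal I^{cp}$ interprets continuity and extensionality at type 2. They also obtain models $\mathcal C^=$ and $\mathcal C^\le$ of Gödel's $\mathsf T$, which they identify up to type 2. They ask:

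1. Which choice principles are interpreted?
2. Are there characterization theorems?
3. How are the hereditary versions of these models related to the Kleene–Kreisel functionals $\mathsf{Ct}$ and Bezem's strongly majorizable functionals $\mathsf M$?
4. Are these type structures models of bar recursion?

Howard [Tr, Appendix] showed that extensionality has no Dialectica interpretation in $\mathsf T$, already at type 2. The usual remedy is the preliminary translation of Gandy and Luckhardt [Ko, §10.4]. Van den Berg [vdB], improving joint work with Passmann [BP], gives a translation eliminating even converse extensionality at all types. Xu's recent framework [X1] can attach continuity data to realizers, but leaves extensionality aside. The continuity results of [X2] concern $\mathsf T$-definable functionals.

It is known that $\mathsf{Ct}$ satisfies quantifier-free choice [Kr, Tr], and that $\mathsf{Ct}$ and $\mathsf M$ satisfy bar recursion [Sc, Hy, B1]. Bezem [B2] showed that $\mathsf M$ is the extensional collapse of the majorizable part of the full type structure. That part differs from $\mathcal C^\le$ at type 3 (see §6).

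### New results

We use the setting of [FO, §6]. The ground types are $\mathbb N$ and $\mathbb B$, and types built from $\mathbb N$ alone are *arithmetical*. The target theory is truth in the full type structure $\mathsf S$ with finite-set types. Witnessing terms are those of $\mathsf T$ with singletons, unions, indexed unions and the maximum of a finite set of numbers. The metatheory is ZFC.

A sentence $A$ is *interpretable* if $\mathsf S\models\forall b\,|A|^t_b$ for some closed witnessing terms $t$. A formula is *plain* if its equations are all at ground types. We write $A_0$ for plain quantifier-free formulas, and $x=_\sigma y$ for the plain formula $\forall\vec z\,(x\vec z\equiv y\vec z)$.

Consider the following schemes, with parameters allowed.

- **EXT:** $\ x=_\sigma y\to Fx\equiv_{\mathbb N}Fy$.
- **MP:** $\ \neg\neg\exists x^\sigma A_0\to\exists x^\sigma A_0$.
- **AC**$^{\sigma,\tau}$**:** $\ \forall x^\sigma\exists y^\tau A(x,y)\to\exists f\,\forall x\,A(x,fx)$. Its restriction to formulas $A_0$ is **QF-AC**.
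- **DC:** for arbitrary $D$ and $A$, if $D(0,x_0)$ and
$$\forall n\,\forall x^\sigma\big(D(n,x)\to\exists y^\sigma(D(n+1,y)\wedge A(n,x,y))\big),$$
then $\exists f\,\big(f0\equiv x_0\wedge\forall n\,(D(n,fn)\wedge A(n,fn,f(n+1)))\big)$.
- **DEN:** $\ \forall F^{\sigma\to\mathbb N}\,\forall x\,\exists n\ F(e_\sigma n)\equiv Fx$, where $e_\sigma$ is the closed term of Lemma 1.
- **CONT:** every $F^{\sigma\to\mathbb N}$ is constant on some formal neighbourhood of each argument. The formula is given in §4. For $F$ of type 2 it is pointwise continuity.

**Theorem A (soundness).** *Let $\Theta$ be $\mathrm{HA}^\omega$ together with EXT, CONT, DEN, MP, QF-AC and DC at all finite types, and all sentences $\forall\vec x\,A_0$ true in $\mathsf{Ct}$. Every theorem of $\Theta$ is $\mathcal I^{cp}$-interpretable.*

Thus the Main Soundness Theorem holds for a source theory containing $\mathrm{E\text{-}HA}^\omega$, with higher-type equality defined as usual. No preliminary translation or new witnessing constant is needed.

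**Theorem B (characterization).** *For $\mathcal I^{cp}$ and every plain sentence $A$,*
$$\mathsf S\models\exists a\,\forall b\,|A|^a_b\quad\Longleftrightarrow\quad\mathsf{Ct}\models A.$$

**Theorem C (choice).** *Both $\mathcal I^{cp}$ and $\mathcal I^{cb}$ interpret DC at all types. For arithmetical $\sigma,\tau$, each interprets the scheme $\mathrm{AC}^{\sigma,\tau}$ if and only if $\sigma=\mathbb N$.*

**Theorem D (models).** *At all arithmetical types:*

1. *The hereditary version of $\mathcal C^=$ is $\mathsf{Ct}$, and its extensional collapse is isomorphic to $\mathsf{Ct}$.*
2. *The same holds for $\mathcal C^\le$ and $\mathsf M$.*
3. *The structures $\mathcal C^=$ and $\mathcal C^\le$ themselves satisfy Spector's bar recursion, with the defining equations holding as equalities in $\mathsf S$.*

This answers questions 1, 3 and 4, and gives a semantic answer to question 2 for $\mathcal I^{cp}$. We do not give an axiomatic characterization in Yasugi's style, nor a characterization of $\mathcal I^{cb}$.

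## 2. Names and finite conditions

### The interpretations

We treat tuples as single objects. A tuple of non-empty finite sets is identified with its product, called a *box*. The uniform interpretation leaves equations and $\bot$ unchanged, and has the clauses
$$
\begin{aligned}
\langle A\wedge A'\rangle^{a,c}_{b,d}&:\ \langle A\rangle^a_b\wedge\langle A'\rangle^c_d,&
\langle A\to A'\rangle^{f,g}_{a,d}&:\ \langle A\rangle^a_{gad}\to\langle A'\rangle^{fa}_d,\\
\langle\forall xA\rangle^a_b&:\ \forall x\,\langle A\rangle^a_b,&
\langle\exists xA\rangle^a_B&:\ \exists x\,\langle A\rangle^a_B.
\end{aligned}
$$
On the right-hand sides, a box in the subscript means "for all members of the box". Superscripts are *witnesses* and subscripts are *challenges*. A witness *survives* a challenge if the formula holds. Disjunction is defined using $\exists$ over $\mathbb B$. Finally, $|A|=\langle A^{\mathcal I}\rangle$, where $A^{\mathcal I}$ relativizes quantifiers to the predicates $\mathcal I_\sigma$.

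To interpret $\forall\vec z\,(A_1\wedge\dots\wedge A_r\to A)$ uniformly, we give terms independent of $\vec z$ that do two things. They compute a witness for $A$ from witnesses for the $A_i$. Given also a challenge to $A$, they compute finitely many challenges to the $A_i$ whose survival implies survival of that challenge. Enlarging these finite sets to boxes is harmless.

We use these results of [FO].

- **(F1)** Uniformly interpretable formulas are closed under intuitionistic logic. For both interpretations, interpretable formulas are closed under derivability in $\mathrm{HA}^\omega$.
- **(F2)** The equivalence $\mathcal I(f)\leftrightarrow\forall x(\mathcal I(x)\to\mathcal I(fx))$ is uniformly interpretable. So is $\mathcal I(t)$ for every closed term $t$ of $\mathsf T$.
- **(F3)** For $\mathcal I^{cb}$, each formula $A$ has a definable commutative operation $\vee$ on its witnesses such that $\langle A\rangle^a_b$ implies $\langle A\rangle^{a\vee a'}_b$.

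Write a type as $\sigma=\rho_1\to\dots\to\rho_k\to\iota$, with $\iota$ ground. Let $\diamond$ be $=$ for $\mathcal I^{cp}$ and $\le$ for $\mathcal I^{cb}$. In the second case, the following notation is used only at arithmetical types.

Call the witnesses for $\mathcal I_\sigma$ *names*. Uncurrying the canonical definition, a challenge is a tuple $b=(b_1,\dots,b_k)$ of names at the types $\rho_i$. A name is a tuple $a=(v,g_1,\dots,g_k)$, where $vb\in\iota$ and $g_ib$ is a box of challenges at type $\rho_i$. The formula $\langle\mathcal I_\sigma(x)\rangle^a_b$ says that $x$ belongs to
$$
V(a,b)=\Big\{x:\ x\vec y\diamond vb\ \text{ for all }\vec y\in\prod_iV(b_i,g_ib)\Big\},
\qquad\text{where }V(a,B)=\bigcap_{b\in B}V(a,b).
$$
We say that $a$ *names* $x$ if $x\in V(a,b)$ for all $b$. The structure $\mathcal C^\diamond$ consists of the named elements of $\mathsf S$. By (F2), it is closed under application and contains all closed terms of $\mathsf T$.

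The sets $V(a,b)$ make sense over any type structure, with names and challenges still taken from $\mathsf S$. We define the *hereditary version* $\mathsf H^\diamond$ by $\mathsf H^\diamond_\iota=\iota$, and by letting $\mathsf H^\diamond_{\rho\to\tau}$ consist of the named functions $\mathsf H^\diamond_\rho\to\mathsf H^\diamond_\tau$.

The *extensional collapse* of $\mathcal C^\diamond$ is the quotient by the usual partial equivalence relation $\sim$. It is equality at ground types, and $f\sim g$ holds when $f,g\in\mathcal C^\diamond$ and $fx\sim gy$ for all $x\sim y$.

### Conditions

The key observation is that $V(a,b)$ has a finite description, computable by a witnessing term.

A *condition* of type $\sigma$ is a tuple $p=(U_1,\dots,U_k;v)$, where $v=\mathrm{val}(p)\in\iota$ and each $U_i$ is a non-empty finite set of conditions of type $\rho_i$. Put
$$[p]=\Big\{x:\ x\vec y\diamond v\text{ for all }\vec y\in\prod_i[U_i]\Big\},\qquad [U]=\bigcap_{p\in U}[p].$$
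We identify conditions, and finite sets of them, with numerical codes. Define recursively
$$\pi(a,b)=\big(\{\pi(b_1,d):d\in g_1b\},\dots,\{\pi(b_k,d):d\in g_kb\};\ vb\big).$$
Then $V(a,b)=[\pi(a,b)]$ in every type structure.

The map $\pi$ is given by a closed witnessing term. Indeed, by induction each displayed set of codes is an indexed union of singletons. A finite set $R$ of numbers can be converted to its code, because $\max R$ is available and $n\in R$ is decided by $\max\bigcup_{r\in R}\{\chi_{r=n}\}$.

Now let $\diamond$ be $=$. By recursion on types, say that $(\vec U;v)$ and $(\vec U';v')$ *clash* if $v\ne v'$ and every $U_i\cup U_i'$ is consistent. A set is *consistent* if no two of its members clash. These notions are primitive recursive.

The next lemma is the density argument of Kleene and Kreisel [Kl, Kr]. We include the proof because we need it in $\mathsf S$.

**Lemma 1.** *There are closed terms $e=e_\sigma:\mathbb N\to\sigma$ of $\mathsf T$ such that the following hold in both $\mathsf S$ and $\mathsf{Ct}$.*

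*(a) If $U$ is consistent, then $eU\in[U]$.*

*(b) Suppose $p=(\vec U;v)$ and $p'=(\vec U';v')$ clash, and put $\vec w_{p,p'}=(e(U_i\cup U_i'))_{i\le k}$. Then $x\vec w_{p,p'}=v$ for all $x\in[p]$.*

*Consequently $[U]\ne\emptyset$ if and only if $U$ is consistent.*

*Proof.* We use induction on the type. Part (b) follows from (a) at the types $\rho_i$. Since $\vec w_{p,p'}=\vec w_{p',p}$, clashing conditions define disjoint sets.

For (a), list $U$ as $p_j=(\vec U^j;v_j)$. Say that $\vec y$ *passes* $p_j$ if
$$y_i\vec w_{r,r'}=\mathrm{val}(r)$$
whenever $i\le k$, $r\in U^j_i$, and $r'\in\bigcup_lU^l_i$ clashes with $r$. Let $eU\vec y$ be $v_j$ for the first $p_j$ that $\vec y$ passes, and $0$ if there is none. This is definable in $\mathsf T$.

If $\vec y\in\prod_i[U^j_i]$, then $\vec y$ passes $p_j$, by (b) at the types $\rho_i$. Suppose it also passes $p_l$, with $v_l\neq v_j$. Since $p_j$ and $p_l$ do not clash, some $U^j_i\cup U^l_i$ contains clashing $r,r'$. Then $y_i\vec w_{r,r'}$ equals both $\mathrm{val}(r)$ and $\mathrm{val}(r')$, which is impossible. Hence $eU\vec y=v_j$. ∎

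## 3. Filters and the characterization theorem

The connection between uniform Diller–Nahm interpretations and filter semantics is due to Hadzihasanovic and van den Berg [HB]. We combine it with Hyland's description of $\mathsf{Ct}$.

Filters may be improper. We write $\dot x$ for the principal filter at $x$, and $t[\mathcal F]$ for the image of $\mathcal F$ under a map $t$. The filter $\mathcal F(\mathcal G)$ is generated by the sets $\{fx:f\in Z,\ x\in Z'\}$ with $Z\in\mathcal F$ and $Z'\in\mathcal G$.

Let $\mathcal F_a$ be generated by all the sets $V(a,b)$. A filter is *Cauchy* if it contains some $\mathcal F_a$. Thus $x$ is named exactly when $\dot x$ is Cauchy. The following lemma holds for either $\diamond$ and over any type structure.

**Lemma 2.** *A filter $\mathcal F$ at type $\sigma$ is Cauchy if and only if $\mathcal F(\mathcal G_1)\cdots(\mathcal G_k)$ is Cauchy for all Cauchy $\mathcal G_i$. Hence, at a function type, $\mathcal F$ is Cauchy if and only if $\mathcal F(\mathcal G)$ is Cauchy for every Cauchy $\mathcal G$.*

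*Proof.* If $\mathcal F\supseteq\mathcal F_a$ and $\mathcal G_i\supseteq\mathcal F_{b_i}$, the resulting filter contains $\{z:z\diamond vb\}$.

Conversely, for each $b$ apply the hypothesis to the filters $\mathcal F_{b_i}$. We can then choose a value $vb$, boxes $g_ib$ and a set $Z\in\mathcal F$ such that $x\vec y\diamond vb$ for $x\in Z$ and $\vec y\in\prod_iV(b_i,g_ib)$. For $a=(v,\vec g)$ this gives $\mathcal F\supseteq\mathcal F_a$. ∎

For the rest of this section $\diamond$ is $=$. By [Hy], $\mathsf{Ct}$ can be defined together with a convergence relation on proper filters, as follows.

- At ground types, only $\dot x$ converges to $x$.
- $\mathsf{Ct}_{\rho\to\tau}$ consists of the maps $f$ such that $f[\mathcal G]\to fx$ whenever $\mathcal G\to x$.
- $\mathcal F\to f$ means that $\mathcal F(\mathcal G)\to fx$ whenever $\mathcal G\to x$.

By induction on types, $\dot x\to x$ and limits are unique. Likewise, the filters converging to $x$ are closed under proper refinements and binary intersections.

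**Lemma 3.** *We have $\mathsf H^==\mathsf{Ct}$. A proper filter on $\mathsf{Ct}_\sigma$ converges if and only if it is Cauchy.*

*Proof.* This is clear at ground types. Assume it at $\rho$ and $\tau$.

By Lemma 2, a map $f:\mathsf{Ct}_\rho\to\mathsf{Ct}_\tau$ is named if and only if it sends convergent filters to convergent filters. Such a map preserves limits. Indeed, if $\mathcal G\to x$, then $f[\mathcal G\cap\dot x]$ converges, and it is refined both by $f[\mathcal G]$ and by the principal filter at $fx$. This proves the first assertion.

Convergent filters are Cauchy by Lemma 2. Conversely, let $\mathcal F\supseteq\mathcal F_a$ be proper, and define $fx=\lim\mathcal F(\dot x)$. Then $\mathcal F(\dot y_1)\cdots(\dot y_k)\to f\vec y$ for all $\vec y$. It follows that $a$ names $f$, so $f\in\mathsf{Ct}$. If $\mathcal G\to x$, then $\mathcal F(\mathcal G\cap\dot x)$ converges and is refined by both $\mathcal F(\mathcal G)$ and $\mathcal F(\dot x)$. Hence $\mathcal F(\mathcal G)\to fx$, and so $\mathcal F\to f$. ∎

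Now let $\mathcal F\supseteq\mathcal F_a$ be a proper filter on $\mathsf S_\sigma$. By Lemma 1, the filter $\mathcal F_a$ computed in $\mathsf{Ct}$ is also proper. Define $\lim\mathcal F\in\mathsf{Ct}_\sigma$ to be its limit.

This does not depend on $a$. If also $\mathcal F\supseteq\mathcal F_{a'}$, then by Lemma 1 the conditions of $a$ and $a'$ together generate a proper filter on $\mathsf{Ct}_\sigma$, so the two limits agree. In particular, proper refinement preserves $\lim$. For $x\in\mathcal C^=$ put $qx=\lim\dot x$.

For a proper filter $\mathcal F$ on a finite product of the sets $\mathsf S_\sigma$, write $\mathcal F\to\vec\xi$ if its coordinate images are Cauchy with limits $\xi_i$.

**Lemma 4.** *Let $\mathcal F,\mathcal F',\mathcal G$ be proper Cauchy filters over $\mathsf S$.*

*(a) $\lim\mathcal F(\mathcal G)=(\lim\mathcal F)(\lim\mathcal G)$.*

*(b) If $\lim\mathcal F=\lim\mathcal F'$, then $\mathcal F\cap\mathcal F'$ is Cauchy with the same limit.*

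*(c) The map $q:\mathcal C^=\to\mathsf{Ct}$ is onto.*

*(d) If $t(\vec x)$ is a term of $\mathsf T$ and $\mathcal W\to\vec\xi$, then $t[\mathcal W]$ is Cauchy with limit $t^{\mathsf{Ct}}(\vec\xi)$.*

*Proof.* (a) Given names $a=(v,g_1,\dots,g_k)$ and $c$, put $a\cdot c=(vc,g_2c,\dots,g_kc)$. Then $\mathcal F_a(\mathcal F_c)\supseteq\mathcal F_{a\cdot c}$ in both $\mathsf S$ and $\mathsf{Ct}$. Take limits in $\mathsf{Ct}$.

(b) By (a), applying $\mathcal F$ or $\mathcal F'$ to proper Cauchy filters $\mathcal G_1,\dots,\mathcal G_k$ gives the same principal filter at ground type. So does applying $\mathcal F\cap\mathcal F'$. Use Lemma 2.

(c) Let $a=(v,\vec g)$ name $\xi\in\mathsf{Ct}_\sigma$. No two conditions $\pi(a,b)$ clash. In $\mathsf S$, define $x\vec y=vb$ if $\vec y\in\prod_iV(b_i,g_ib)$, and $x\vec y=0$ if there is no such $b$. If both $b$ and $b'$ apply to $\vec y$, the corresponding sets $U_i\cup U_i'$ are consistent by Lemma 1, so $vb=vb'$. Thus $x$ is well defined, $a$ names $x$, and $qx=\xi$.

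(d) The map $q$ is onto, commutes with application, and is the identity at ground types. So it sends each constant of $\mathsf T$ to an element of $\mathsf{Ct}$ satisfying the same defining equations. By extensionality of $\mathsf{Ct}$, this is the corresponding constant. Now use induction on $t$, part (a), and $(st)[\mathcal W]\supseteq s[\mathcal W](t[\mathcal W])$. ∎

**Proof of Theorem D(1).** Lemma 3 identifies the hereditary version. By induction on types, Lemma 4(a),(c) give $x\sim y\iff qx=qy$ for all $x,y\in\mathcal C^=$. ∎

**Proof of Theorem B.** Regard $|A(\vec x)|^a_b$ as a set of tuples $\vec x$. Write $\mathcal F\Vdash A$ if there is $a$ such that $|A|^a_b\in\mathcal F$ for all $b$. Improper filters force every formula. We show by induction on plain $A$ that
$$\text{if }\mathcal F\to\vec\xi,\text{ then }\quad\mathcal F\Vdash A\iff\mathsf{Ct}\models A(\vec\xi).$$
The theorem is the case of no free variables.

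*Equations, $\bot$ and conjunction.* By Lemma 4(d), a term of ground type is constant on a member of $\mathcal F$, with its value at $\vec\xi$. This handles equations. Properness handles $\bot$, and conjunction is immediate.

*Implication.* Let $\mathcal F+a$ be generated by $\mathcal F$ and all the sets $|A|^a_b$. By choice in the metatheory, $\mathcal F\Vdash A\to A'$ is equivalent to
$$\forall a\,\exists c\,\forall d\,\exists B\,\exists Z\in\mathcal F\quad Z\cap\bigcap_{b\in B}|A|^a_b\subseteq|A'|^c_d.$$
This says that $\mathcal F+a\Vdash A'$ for every $a$.

Suppose the implication is true at $\vec\xi$. If $\mathcal F+a$ is proper, it converges to $\vec\xi$ and forces $A$. By induction $A$ is true, so $A'$ is true, and so $\mathcal F+a\Vdash A'$. Conversely, suppose $\mathcal F$ forces the implication and $A$ is true. Then $\mathcal F+a=\mathcal F$ for some $a$. Hence $\mathcal F\Vdash A'$, and $A'$ is true.

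*Universal quantifier.* By choice again, $\mathcal F\Vdash\forall yA$ is equivalent to
$$\forall c\,\exists a\,\forall b\,\exists D\,\exists Z\in\mathcal F\quad Z\times V(c,D)\subseteq|A|^a_b.$$
This says that $\mathcal F\times\mathcal F_c\Vdash A$ for every name $c$. By Lemma 4(c), the limits of the proper filters $\mathcal F_c$ exhaust $\mathsf{Ct}$ at the type of $y$. Apply the induction hypothesis.

*Existential quantifier.* The statement $\mathcal F\Vdash\exists yA$ says that, for some $c,a$ and all boxes $D,B$,
$$\{\vec x:\ \exists y\in V(c,D)\ \forall b\in B\ |A(\vec x,y)|^a_b\}\in\mathcal F.\tag{1}$$
If so, $(\mathcal F\times\mathcal F_c)+a$ is proper and forces $A$. Hence $A(\vec\xi,\lim\mathcal F_c)$ is true.

Conversely, suppose $A(\vec\xi,\eta)$ is true. Choose a proper $\mathcal F_c$ with limit $\eta$. By induction, $\mathcal F\times\mathcal F_c$ forces $A$ with some witness $a$. Since every $V(c,D)$ is non-empty, (1) follows. ∎

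The restriction to plain sentences is necessary. The sentence $\forall f,g^{\mathbb N\to\mathbb N}(f=g\to f\equiv g)$ is true in $\mathsf{Ct}$. It has no witness, because finitely many values do not determine a function.

## 4. Proof of Theorem A

By (F1) it suffices to interpret the axioms. Any true sentence $\forall\vec n\,A_0$ with only number quantifiers is interpretable, since it is its own interpretation. Every $A_0$ is provably equivalent to an equation $t\equiv0$. Thus, by $\lambda$-abstraction, schemes about $A_0$ reduce to sentences about a function variable.

### Continuity

For a finite set $u$ of conditions, let $x\mathrel\varepsilon u$ express:

> For all $(\vec U;v)\in u$ and all consistent $W_i\supseteq U_i$, we have $x(eW_1)\cdots(eW_k)\equiv v$.

This is a source formula $\forall m\,T(x,u,m)$, where $m$ codes the condition and the sets $W_i$, and $T$ is plain and quantifier-free. By Lemma 1, $x\in[u]$ implies $x\mathrel\varepsilon u$ in $\mathsf S$. The continuity axiom is
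$$\mathrm{CONT}:\quad\forall F^{\sigma\to\mathbb N}\,\forall x\,\exists u\,\big(u\text{ consistent}\wedge x\mathrel\varepsilon u\wedge\forall y\,(y\mathrel\varepsilon u\to Fy\equiv Fx)\big).$$
For $\sigma=\mathbb N\to\mathbb N$, the formula $x\mathrel\varepsilon u$ prescribes finitely many values of $x$.

We are given a name $(v,g)$ for $F$ and a name $c$ for $x$. For any name $c'$ at type $\sigma$, put
$$u_{c'}=\{\pi(c',d):d\in gc'\}.$$
Then $(v,g)$ survives the challenge $c'$ exactly when $F$ has constant value $vc'$ on $[u_{c'}]$.

Our witness for $u$ is $u_c$. For the last conjunct we must, given a name $c'$ for $y$, challenge both $\mathcal I(y)$ and $y\mathrel\varepsilon u$. We challenge the first by $gc'$. We challenge the second by $m=0$ and by the codes of
$$(p,\ U_1\cup U_1',\dots,U_k\cup U_k')$$
for all clashing pairs $p=(\vec U;\cdot)\in u_c$ and $p'=(\vec U';\cdot)\in u_{c'}$. All these data are given by witnessing terms.

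A challenge to the conclusion consists of finitely many numbers $m$ and a box $C$ of names. In response, we challenge $\mathcal I(x)$ by $gc$, and $\mathcal I(F)$ by $c$ and all members of $C$.

Assume these challenges are survived. Then $x\in[u_c]$, which gives the first two conjuncts. Let $c'\in C$, and let $y$ survive the challenges specified above. Then $y\in[u_{c'}]$, so $u_{c'}$ is consistent.

Suppose $p\in u_c$ clashed with $p'\in u_{c'}$. Our challenge would give $y\vec w_{p,p'}=\mathrm{val}(p)$, whereas Lemma 1(b) gives $y\vec w_{p,p'}=\mathrm{val}(p')$. Hence $u_c\cup u_{c'}$ is consistent. With $z=e(u_c\cup u_{c'})$ we obtain
$$Fx=vc=Fz=vc'=Fy.$$
So CONT is interpretable.

### Extensionality, density and universal sentences

If $x=_\sigma y$, then $x\mathrel\varepsilon u$ implies $y\mathrel\varepsilon u$. Thus CONT proves EXT.

The statement that $eu\mathrel\varepsilon u$ for all consistent $u$ is a true universal sentence with number quantifiers. Together with CONT, it proves DEN.

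Suppose $\mathsf{Ct}\models\forall\vec x\,A_0(\vec x)$. By Lemma 4(d), $\forall\vec n\,A_0(en_1,\dots,en_r)$ is true in $\mathsf S$, hence interpretable. Applying DEN to one variable at a time derives $\forall\vec x\,A_0(\vec x)$.

### Markov's principle

By DEN, $\exists x\,A_0(x)$ is equivalent to $\exists n\,A_0(en)$. So it suffices to interpret
$$\neg\forall n\,(fn\equiv0)\to\exists n\,\neg(fn\equiv0).$$
We are given a name $h$ for $f$, and a finite set $R$ witnessing the premise. Challenge $\mathcal I(f)$ by $R$. Return the least $n\in R$ with $hn\ne0$, or $0$ if there is none. If the hypotheses survive, then $f$ agrees with $h$ on $R$ and is not identically zero on $R$. So the answer is correct.

### Quantifier-free choice

By DEN it suffices to interpret
$$\forall x^\sigma\exists n\ Fxn\equiv0\ \to\ \exists f\,\forall x\ Fx(fx)\equiv0.$$
Let $(v,g)$ be the name for $F$. Surviving the challenge $(c,n)$ means that $Fxn=v(c,n)$ for all $x\in V(c,g(c,n))$. Let $(r,h)$ be the witness for the premise. Surviving $c$ means that $Fx(rc)=0$ for all $x\in V(c,hc)$.

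As the name for $f$, take
$$v'c=\text{the least }n\le rc\text{ with }v(c,n)=0,\qquad g'c=hc\cup\bigcup_{n\le rc}g(c,n),$$
with $v'c=0$ if there is no such $n$. As the witness for $\forall x\ Fx(fx)\equiv0$, take $h$.

A challenge to the conclusion involves finitely many names $c$. For each of them, challenge the premise by $c$, and $\mathcal I(F)$ by all $(c,n)$ with $n\le rc$.

To verify the conclusion in $\mathsf S$, let $fx$ be the least zero of $Fx$, or $0$ if there is none. This $f$ is used only in the verification. If the challenges are survived, then $Fx(fx)=0$ on $V(c,hc)$ and $fx=v'c$ on $V(c,g'c)$, as required.

### Dependent choice, for both interpretations

Put $J(n,x):=\mathcal I(x)\wedge D^{\mathcal I}(n,x)$ and $E:=A^{\mathcal I}$. By (F1) and (F2), it suffices to interpret uniformly the implication from $J(0,x_0)$ and
$$\forall n,x\,\big(\mathcal I(n)\wedge J(n,x)\to\exists y\,(J(n+1,y)\wedge E(n,x,y))\big)\tag{2}$$
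to
$$\exists f\,\big(f0\equiv x_0\wedge\forall n\,(\mathcal I(n)\to J(n,fn)\wedge E(n,fn,f(n+1)))\big).\tag{3}$$
A witness for (2) is a triple $(p,r,g)$. In either interpretation, surviving the challenge $(n,a,B,C)$ implies
$$\forall x\,\Big(\langle J(n,x)\rangle^a_{gnaBC}\to\exists y\,\big(\langle J(n+1,y)\rangle^{pna}_B\wedge\langle E(n,x,y)\rangle^{rna}_C\big)\Big).\tag{4}$$

Let $a_0$ be the witness for $J(0,x_0)$. Define $a_{n+1}=pna_n$ and $w_n=(a_n,rna_n)$. Our witness for (3) is $n\mapsto w_n$ for $\mathcal I^{cp}$, and $n\mapsto w_0\vee\dots\vee w_n$ for $\mathcal I^{cb}$.

Given a challenge $(R,B,C)$ to (3), put $m=\max R$ and define backwards
$$B_{m+1}=B,\qquad B_n=B\cup gna_nB_{n+1}C.$$
Challenge $J(0,x_0)$ by $B_0$, and (2) by the tuples $(n,a_n,B_{n+1},C)$ for $n\le m$.

If these are survived, repeated use of (4) gives $x_1,\dots,x_{m+1}$ such that, for $n\le m$,
$$\langle J(n,x_n)\rangle^{a_n}_{B_n}\quad\text{and}\quad\langle E(n,x_n,x_{n+1})\rangle^{rna_n}_C.$$
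Since $B\subseteq B_n$, the function $fn=x_{\min(n,m+1)}$ verifies (3) at this challenge. For $\mathcal I^{cb}$, this last step uses (F3).

This proves Theorem A. ∎

## 5. Proof of Theorem C

DC has just been interpreted. It implies $\mathrm{AC}^{\mathbb N,\tau}$: take $D$ true and $A$ independent of $x$, and shift the resulting sequence.

For the negative part, we give non-interpretable instances of $\mathrm{AC}^{\mathbb N\to\mathbb N,\,\mathbb N}$ whose matrix $A(f,y)$ uses $f$ only through its values.

Such an instance follows from $\mathrm{AC}^{\sigma,\tau}$ whenever $\sigma\ne\mathbb N$. To see this, at each arithmetical type let $\bar n$ be the constant functional with value $n$, and let $x^\circ=x0\cdots0$. Apply $\mathrm{AC}^{\sigma,\tau}$ to $A(\lambda n.(x\bar n)^\circ,\,y^\circ)$, obtaining $F$. Then
$$\Phi f=\big(F(\lambda z.\overline{f(z^\circ)})\big)^\circ$$
is a choice function for $A$.

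**The precise case.** Take $A(f,y):=(y\equiv0\leftrightarrow\forall k\,fk\equiv0)$. In $\mathsf{Ct}$ the premise of this instance is true, but there is no continuous choice function. By Theorem B, the instance has no witness at all.

**The bounding case.** Take $A(f,y):=\forall k\ \alpha k(fk)y\equiv0$, with a parameter $\alpha$, and suppose the instance is interpretable. We adapt the idea of Kreisel's argument against a continuous modulus-of-continuity functional.

For $j,n\in\mathbb N$, define
$$\alpha_{j,n}kzy=\begin{cases}1&\text{if }k=j\text{ and }z>n+y,\\0&\text{otherwise,}\end{cases}
\qquad p_{j,n}h=\max(hj-n,0).$$
The constant $1$ names every $\alpha_{j,n}$. A witness $(p,g)$ for the premise survives the challenge $(h,K)$ when
$$\forall f\in V(h,ghK)\ \exists y\le ph\ \forall k\le\max K\quad\alpha k(fk)y=0.$$
Fix $ghK=\{0,\dots,\max K\}$. Then, for $\alpha=\alpha_{j,n}$, the witness $(p_{j,n},g)$ survives every challenge.

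With this $g$ and the name of $\alpha$ fixed, the interpreting terms compute from $p$ a name $(\Psi_p,\mu_p)$ for the choice function. Let $o=\lambda k.0$ and
$$\theta(p)=\max\big(\Psi_po,\ \max\mu_po\big).$$

We claim that $\theta(p_{j,n})\ge j$. Write $p=p_{j,n}$ and suppose $\theta(p)<j$. Let $f$ be zero except for $fj=n+\theta(p)+1$. Challenge the conclusion using $o$ for $\mathcal I(\Phi)$, the constant name $\lambda k.fj$ for $f$, and the bound $j$ for $k$.

We obtain $\Phi\in V((\Psi_p,\mu_p),o)$ with $\alpha_{j,n}j(fj)(\Phi f)=0$, so $\Phi f>\theta(p)$. But $f\in V(o,\mu_po)$, since $\max\mu_po<j$. Hence $\Phi f\le\Psi_po\le\theta(p)$. This contradiction proves the claim.

The type 3 functional $\theta$ is definable in $\mathsf T$. Indeed, replace finite sets in its defining term by coded non-empty lists. Consider the logical relation which relates a list to a set when each entry is related to some member and conversely. Every constant is related to its list version, and at types without finite sets the relation is equality.

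Therefore $\theta\in\mathcal C^=$. Fix $j$ and consider the *precise* name $c=(\lambda h.0,\ \lambda h.\{j\})$. The functional $\theta$ is constant on some precise neighbourhood $V(c,B)$. This set contains $\lambda h.0$, and it contains $p_{j,n}$ whenever $n\ge\max_{h\in B}hj$. Thus $\theta(\lambda h.0)\ge j$ for every $j$, a contradiction. ∎

## 6. Proof of Theorem D(2)

Here $\diamond$ is $\le$. Recall that $\mathsf M_{\rho\to\tau}$ consists of the maps $\mathsf M_\rho\to\mathsf M_\tau$ having a strong majorant. Strong majorizability $\le^*$ is transitive. In uncurried form, $x\le^*x^*$ means that $x\vec y\le x^*\vec y^{\,*}$ and $x^*\vec y\le x^*\vec y^{\,*}$ whenever $y_i\le^*y_i^*$ for all $i$ [B1; Ko, Ch. 3].

Call a subset of $\mathsf M_\sigma$ *bounded* if it has a common majorant. We use this criterion:

> $(*)$ A set $Z$ of functions $\prod_i\mathsf M_{\rho_i}\to\mathbb N$ is, after currying, a bounded subset of $\mathsf M_\sigma$ if and only if its values are uniformly bounded on every product of bounded sets.

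Necessity is immediate. For sufficiency, a common majorant is
$$x^*\vec y=\sup\{x\vec z:\ x\in Z,\ z_i\le^*y_i\text{ for all }i\},\qquad\text{with }\sup\emptyset=0.$$

The next lemma extends to all types the diagonal argument for weak continuity, due to Oliva and used at type 2 in [FO, §8.3].

**Lemma 5.** *(a) Every bounded subset of $\mathsf M_\sigma$ has a common name.*

*(b) Suppose $x_n:\prod_i\mathsf M_{\rho_i}\to\mathbb N$ are named functions, and the filter of tails of $(x_n)$ is Cauchy. Then $\{x_n:n\in\mathbb N\}$ is a bounded subset of $\mathsf M_\sigma$.*

*Proof.* We use simultaneous induction on the type. Both parts are clear at $\mathbb N$.

(a) Let $Z$ be bounded, and fix a challenge $b$. There are only countably many conditions. So each $\mathcal F_{b_i}$ has a decreasing base $W_{i,0}\supseteq W_{i,1}\supseteq\cdots$ of sets of the form $V(b_i,B)$.

We claim that, for some $n$, all members of $Z$ are at most $n$ on $\prod_iW_{i,n}$. Otherwise choose $x_n\in Z$ and $\vec y^{\,n}\in\prod_iW_{i,n}$ with $x_n\vec y^{\,n}>n$. By (a) and (b) at $\rho_i$, each set $\{y^n_i:n\in\mathbb N\}$ is bounded. This contradicts $(*)$. The claim supplies $vb$ and the boxes $g_ib$ of a common name.

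(b) Let $Z_i\subseteq\mathsf M_{\rho_i}$ be bounded, with common names $b_i$ given by induction. For any name $a=(v,\vec g)$, every member of $V(a,b)$ is at most $vb$ on $\prod_iZ_i$. By the Cauchy hypothesis, one such bound covers all but finitely many $x_n$. Each remaining $x_n$ is bounded there by means of its own name. Apply $(*)$. ∎

Applied to singletons and constant sequences, Lemma 5 shows that the named functions are exactly the majorizable ones. By induction, $\mathsf H^\le=\mathsf M$.

For the collapse, let $D_\sigma=\{x\in\mathcal C^\le_\sigma:x\sim x\}$. We construct maps $q:D_\sigma\to\mathsf M_\sigma$ and $s:\mathsf M_\sigma\to D_\sigma$ such that:

- $qs$ is the identity;
- $x\sim y$ if and only if $qx=qy$, for $x,y\in D_\sigma$;
- both maps send $[p]$ into $[p]$, for every condition $p$.

At $\mathbb N$ use identities. At higher types put
$$(qf)\vec\eta=f(s\vec\eta),\qquad
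(s\varphi)\vec y=\begin{cases}\varphi(q\vec y)&\text{if every }y_i\in D_{\rho_i},\\0&\text{otherwise.}\end{cases}$$

The third property follows from the same property at the types $\rho_i$, since $0$ satisfies every upper bound. So both maps preserve names. By Lemma 5, $qf\in\mathsf M$ and $s\varphi\in\mathcal C^\le$. The induction hypothesis then gives $s\varphi\sim s\varphi$ and $qs\varphi=\varphi$.

For $f\in D_\sigma$ and $y_i\in D_{\rho_i}$ we have $y_i\sim sqy_i$, and hence $f\vec y=(qf)(q\vec y)$. This gives the second property and shows that $q$ commutes with application. Thus $q$ induces the required isomorphism. ∎

**Remark.** In [FO], $\mathcal C^\le$ is shown to agree at type 2 with the majorizable part of $\mathsf S$. This fails at type 3.

Let $\Phi_nf$ be the least $k>0$ with $fk\ne0$ when $f0=n+1$ and such a $k$ exists, and $0$ otherwise. No $\Phi_n$ is majorizable. Put $F\Phi_n=n$, and $F=0$ elsewhere. Then the zero functional majorizes $F$. However, for the bounding name $c=(\lambda h.0,\lambda h.\{0\})$, every $V(c,B)$ contains almost all $\Phi_n$. So $F$ is unbounded on every $V(c,B)$, and $F\notin\mathcal C^\le$.

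## 7. Proof of Theorem D(3)

Let $\mathcal C$ be $\mathcal C^=$ or $\mathcal C^\le$. For $s:\mathbb N\to\rho$, write
$$s|n=(s0,\dots,s(n-1),0,0,\dots),\qquad s*_nx=(s0,\dots,s(n-1),x,0,\dots).$$
We need $\beta\in\mathcal C$ such that, for all tuples $w=(Y,G,H,n,s)$ from $\mathcal C$,
$$\beta w=\begin{cases}Gn(s|n)&\text{if }Y(s|n)<n,\\ Hn(s|n)\big(\lambda x.\,\beta YGH(n+1)(s*_nx)\big)&\text{otherwise.}\end{cases}\tag{5}$$

The argument is a bar induction, as in [Sc, B1], but carried out on filters. The additional difficulty is that $\lambda x$ in (5) ranges over all of $\mathsf S_\rho$.

All filters below are over $\mathsf S$. By (F2) and Lemma 2, terms of $\mathsf T$ send Cauchy filters to Cauchy filters. In the bounding case, Lemma 2 also shows that finite intersections of Cauchy filters are Cauchy.

**Lemma 6.** *Let $\mathcal Y$ be Cauchy at type $(\mathbb N\to\rho)\to\mathbb N$, and let $\mathcal X_0,\mathcal X_1,\dots$ be Cauchy at type $\rho$. For all large $m$, the inequality*
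$$Y(x_0,\dots,x_{m-1},0,0,\dots)<m$$
*holds on a member of $\mathcal Y\times\mathcal X_0\times\dots\times\mathcal X_{m-1}$.*

*Proof.* Let $\mathcal P$ be the product filter on $\mathsf S_\rho^{\mathbb N}$, generated by restrictions on finitely many coordinates. Evaluating it at $n$ gives a refinement of $\mathcal X_n$. Evaluating it on $\{0,\dots,n\}$ gives a refinement of $\bigcap_{i\le n}\mathcal X_i$. So in either case $\mathcal P$ is Cauchy, by Lemma 2.

Hence $\mathcal Y(\mathcal P)$ is Cauchy. There are therefore numbers $v,l$ and sets $Z\in\mathcal Y$, $W_i\in\mathcal X_i$ such that $Ys\le v$ whenever $Y\in Z$ and $si\in W_i$ for all $i<l$. Take $m\ge\max(l,v+1)$. ∎

**Definition of $\beta$.** In the bounding case, let $\beta_0$ be the zero functional. In the precise case, $\mathsf{Ct}$ contains a solution $\mathrm{BR}$ of (5) [Sc, Hy]. By Lemma 4(c), choose $\beta_0\in\mathcal C^=$ with $q\beta_0=\mathrm{BR}$.

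If some entry of $w$ is outside $\mathcal C$, put $\beta w=\beta_0w$. On the remaining tuples, define $\beta$ by the recursion (5).

This recursion is well founded. Calls with $x\notin\mathcal C$ already have values, since then $s*_nx\notin\mathcal C$. An infinite chain of other calls would give $x_0,x_1,\ldots\in\mathcal C$ with $Y(x_0,\dots,x_{m-1},0,\dots)\ge m$ for all large $m$. That contradicts Lemma 6 for principal filters.

**Proof that $\beta\in\mathcal C$.** Fix proper Cauchy filters $\mathcal Y,\mathcal G,\mathcal H$. For a number $n$ and a proper Cauchy filter $\mathcal Z$ at type $\mathbb N\to\rho$, put
$$\mathcal W=\mathcal W(n,\mathcal Z)=\mathcal Y\times\mathcal G\times\mathcal H\times\dot n\times\mathcal Z.$$
Call a map $\gamma$ *correct on $\mathcal W$* if $\gamma[\mathcal W]$ is Cauchy and, in the precise case, has limit $\mathrm{BR}(\lim\mathcal W)$. The map $\beta_0$ is always correct. Call $(n,\mathcal Z)$ *good* if $\beta$ is correct on $\mathcal W(n,\mathcal Z)$.

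For arbitrary $w$, let $\beta_1w$ denote the right side of (5). Since $\beta w\in\{\beta_0w,\beta_1w\}$, we have
$$\beta[\mathcal W]\supseteq\beta_0[\mathcal W]\cap\beta_1[\mathcal W].$$
So $(n,\mathcal Z)$ is good whenever $\beta_1$ is correct on $\mathcal W$. In the precise case this uses Lemma 4(b). We obtain two sufficient conditions.

*(i) If $Y(s|n)<n$ on a member of $\mathcal W$, then $(n,\mathcal Z)$ is good.*

On that member, $\beta_1$ agrees with the term $Gn(s|n)$, so $\beta_1[\mathcal W]$ is Cauchy. In the precise case, Lemma 4(d) shows that the inequality also holds at $\lim\mathcal W$, and hence that the limit is the required one.

*(ii) Let $\mathcal Z*_n\mathcal X$ be the image of $\mathcal Z\times\mathcal X$ under $*_n$. If $(n+1,\mathcal Z*_n\mathcal X)$ is good for every proper Cauchy $\mathcal X$, then $(n,\mathcal Z)$ is good.*

Put $Lw=\lambda x.\,\beta YGH(n+1)(s*_nx)$. Then
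$$L[\mathcal W](\mathcal X)=\beta[\mathcal W(n+1,\mathcal Z*_n\mathcal X)],$$
so $L[\mathcal W]$ is Cauchy by Lemma 2. In the precise case, Lemma 4(a),(c),(d) identify its limit as
$$\lambda\xi.\ \mathrm{BR}(\lim\mathcal Y)(\lim\mathcal G)(\lim\mathcal H)(n+1)\big((\lim\mathcal Z)*_n\xi\big).$$
Now $\beta_1w=t(w,Lw)$ for a closed term $t$ of $\mathsf T$. Hence $\beta_1[\mathcal W]$ is Cauchy. In the precise case, Lemma 4(d) and the equation for $\mathrm{BR}$ give the required limit.

Suppose some $(n,\mathcal Z_n)$ is not good. By (ii), we can choose proper Cauchy filters $\mathcal X_n,\mathcal X_{n+1},\dots$ such that, with $\mathcal Z_{m+1}=\mathcal Z_m*_m\mathcal X_m$, no pair $(m,\mathcal Z_m)$ is good. For $i<n$, let $\mathcal X_i$ be the $i$-th coordinate image of $\mathcal Z_n$.

The image of $\mathcal Z_m$ on the first $m$ coordinates refines $\mathcal X_0\times\dots\times\mathcal X_{m-1}$. By Lemma 6 and (i), $(m,\mathcal Z_m)$ is good for large $m$, a contradiction.

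So every pair is good. A proper Cauchy filter on $\mathbb N$ is some $\dot n$ in the precise case, and refines a finite intersection of such filters in the bounding case. Lemma 2 now shows that $\beta$ is named. ∎
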